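\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\hyp}[4]{{}_{#1}F_{#2}\biggl(\begin{array}{c}#3\\#4\end{array}\biggm|x\biggr)}

\begin{document}

\title{A Short Proof of the Generalized Euler Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33C20; Secondary 33C05, 34M03}

\begin{abstract}
Maier's extension of Euler's transformation to ${}_{r+1}F_r$ is deduced
from the hypergeometric differential equation, with no manipulation of
rising factorials. The constraints on the parameters make the two
hypergeometric functions eigenfunctions of two operators, which are products
of the same two factors in opposite orders. One factor is $1-x$, and the
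transformation follows on multiplying one of the equations by it. The
argument covers all admissible parameter values, and applies to the other
solutions of the differential equations too.
\end{abstract}

\maketitle

\section{Introduction}

A transformation of hypergeometric functions can be proved by comparing
either series coefficients or differential equations. The second method is
the classical route to Euler's formula
\begin{equation}
\label{eq:euler}
\hyp{2}{1}{a,\,b}{c}=(1-x)^{c-a-b}\ \hyp{2}{1}{c-a,\,c-b}{c},
\end{equation}
and it has been developed systematically for ${}_2F_1$ and ${}_3F_2$ (see
\cite{Kato,Maier07,Otsubo}). It tends to grow laborious as the order rises,
since a differential operator of high order must be transformed and then
recognized.

Maier \cite[Theorem~2.1]{Maier06} discovered that the case $c-a-b=1$ of
\eqref{eq:euler} extends to every ${}_{r+1}F_r$, if the parameters are
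confined to a certain algebraic variety. He proved this by the first method.
His theorem is the generating function form of a partial sum formula of
Slater \cite[\S\,2.6.1]{Slater}, which he traces back to a 1909 paper of
Searle. That formula is an instance of Euler's telescoping identity, whose
uses are surveyed by Bhatnagar \cite{Bhatnagar}. Recently Kadono
\cite[Example~3.2]{Kadono} derived Slater's non-terminating sum by
telescoping, by way of a $q$-analogue.

It is shown here that on Maier's variety the second method is the easier
one, whatever the order, because no operator needs to be expanded. The two
differential equations take the forms $UVy=\lambda y$ and $VUy=\lambda y$,
where $U$ is multiplication by $1-x$. So $U$ carries solutions of the second
to solutions of the first. Exchanging the factors of an operator is an old
device, associated with Darboux and with the factorization method (see
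\cite{Deift,InfeldHull}). The contribution of this note is the observation
that Maier's theorem is an instance of it, which does not seem to have been
made before.

The theorem is stated and proved in Section~\ref{sec:key}, where the proof
is also compared with the earlier ones. Section~\ref{sec:other}, on which
the proof does not depend, treats the remaining solutions of the differential
equations and gives a converse.

\section{Key results}
\label{sec:key}

Let $r\ge1$. To a vector
$(\alpha;\beta)\in\mathbb{C}^{r+1}\times\mathbb{C}^r$ attach the polynomials
\[
P(t)=(t+\alpha_1)\cdots(t+\alpha_{r+1}),\qquad
Q(t)=t\,(t+\beta_1)\cdots(t+\beta_r).
\]
If no $\beta_i+1$ is a non-positive integer, then $Q(k)\ne0$ for
$k=1,2,\dots$, and by definition
\begin{equation}
\label{eq:series}
\hyp{r+1}{r}{\alpha_1,\,\ldots,\,\alpha_{r+1}}{\beta_1+1,\,\ldots,\,\beta_r+1}
\end{equation}
is the series $y=\sum_{k\ge0}y_kx^k$ with $y_0=1$ and
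$Q(k)\,y_k=P(k-1)\,y_{k-1}$ for $k\ge1$. In terms of $\theta=x\,d/dx$, which
multiplies $x^k$ by $k$, the definition says that \eqref{eq:series} is the
unique power series with constant term $1$ that satisfies the hypergeometric
equation
\begin{equation}
\label{eq:ode}
Q(\theta)\,y=x\,P(\theta)\,y.
\end{equation}
The series converges for $|x|<1$, and identities between such series persist
under analytic continuation.

\begin{definition}
The variety $\mathcal{U}_r$ is the set of $(\alpha;\beta)$ such that for
$l=1,\dots,r$, the $l$'th elementary symmetric polynomial in
$\alpha_1,\dots,\alpha_{r+1}$ equals the $l$'th one in
$\beta_1,\dots,\beta_r$. These are the coefficients of $t^{r+1-l}$ in $P$ and
in $Q$. So the condition is that
\begin{equation}
\label{eq:variety}
Q=P-\lambda\qquad\text{for some constant }\lambda.
\end{equation}
\end{definition}

\begin{theorem}[Maier]
\label{thm:main}
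Let $r\ge1$ and $(\alpha;\beta)\in\mathcal{U}_r$, with no $\beta_i+1$ a
non-positive integer. Then
{\small
\[
\hyp{r+1}{r}{\alpha_1,\,\ldots,\,\alpha_{r+1}}{\beta_1+1,\,\ldots,\,\beta_r+1}
=(1-x)\
\hyp{r+1}{r}{\alpha_1+1,\,\ldots,\,\alpha_{r+1}+1}{\beta_1+1,\,\ldots,\,\beta_r+1}.
\]
}
\end{theorem}

\begin{remark}
The form \eqref{eq:variety} of the constraints, in which necessarily
$\lambda=\alpha_1\cdots\alpha_{r+1}$, also occurs in \cite{Maier06} and
\cite{Kadono}. There will be no division by $\lambda$, and the series are
allowed to terminate.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call the left and right series $F$ and $G$. The equation of $F$ is
\eqref{eq:ode}, and that of $G$ is
$Q(\theta)\,G=x\,P(\theta+1)\,G=P(\theta)[xG]$. As $Q=P-\lambda$, they read
\begin{equation}
\label{eq:pair}
(1-x)\,P(\theta)\,F=\lambda F,\qquad
P(\theta)\bigl[(1-x)\,G\bigr]=\lambda G.
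\end{equation}
The second, multiplied by $1-x$, says that $(1-x)G$ satisfies the first.
Since $(1-x)G$ has constant term $1$, it equals $F$.
\end{proof}

To see what has been removed, let $f_k$ and $g_k$ be the coefficients of $F$
and $G$. The proof in \cite{Maier06} reduces the theorem to the identities
$f_k=g_k-g_{k-1}$, $k\ge1$, each of which involves three quotients of rising
factorials. Factors are split off the rising factorials until a part common
to the three quotients appears. This amounts to establishing
\begin{equation}
\label{eq:cross}
f_k=\frac{P(0)}{Q(k)}\,g_{k-1},\qquad g_k=\frac{P(k)}{Q(k)}\,g_{k-1},
\end{equation}
after which \eqref{eq:variety} is applied. A proof by telescoping puts
$u_j=\lambda/Q(j)$ in Euler's identity
\[
1+\sum_{k=1}^n u_k\prod_{j=1}^{k-1}(1+u_j)=\prod_{j=1}^n(1+u_j).
\]
It too needs \eqref{eq:variety} and \eqref{eq:cross}, in order to recognize
the summands as the $f_k$ and the right side as $g_n$.

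In both arguments the real step is the first formula in \eqref{eq:cross},
which relates a term of one series to a differently indexed term of the
other, and comes from their closed forms. The proof above uses no such
relation and no closed form. Each series enters only through its own
defining equation, and the two are linked by the rule $\theta x=x(\theta+1)$
and the associative law $U(VU)=(UV)U$. The earlier proofs are themselves
short, so the saving in length is necessarily modest. But their calculation
is gone, and the identity need not be known in advance: the prefactor $1-x$
is read off from \eqref{eq:pair}.

\section{Other solutions}
\label{sec:other}

Power series were needed only in the last sentence of the proof. Without
that sentence it becomes a statement about all solutions, including any
logarithmic ones, and the restriction on the $\beta_i$ can be dropped. In
this form it characterizes $\mathcal{U}_r$.

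\begin{theorem}
\label{thm:all}
Let $r\ge1$ and $(\alpha;\beta)\in\mathbb{C}^{r+1}\times\mathbb{C}^r$. On
any disk in $\mathbb{C}\setminus\{0,1\}$, multiplication by $1-x$ maps the
analytic solutions of $Q(\theta)y=xP(\theta+1)y$ onto those of
$Q(\theta)y=xP(\theta)y$ if and only if $(\alpha;\beta)\in\mathcal{U}_r$.
\end{theorem}

\begin{proof}
On $\mathcal{U}_r$ the equations take the forms \eqref{eq:pair}. Since $1-x$
does not vanish on the disk, $y$ satisfies the second equation of
\eqref{eq:pair} if and only if $(1-x)y$ satisfies the first.

For the converse, let $L=Q(\theta)-xP(\theta)$ and $M=Q(\theta)-P(\theta)x$,
products being compositions of operators, and let $D=P-Q$. Then
\[
L\,(1-x)-(1-x)\,M=D(\theta)\,x-x\,D(\theta)
=x\,\bigl[D(\theta+1)-D(\theta)\bigr].
\]
By hypothesis the left side annihilates the solutions of $My=0$. These form
a space of dimension $r+1$, because $M$ has order $r+1$ and leading
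coefficient $x^{r+1}(1-x)$. The right side has order less than $r+1$, so it
must be the zero operator. Hence $D(t+1)=D(t)$, and the polynomial $D$ is
constant. This is \eqref{eq:variety}.
\end{proof}

The $r$ algebraic constraints in Maier's theorem are thus the coordinate form
of a single condition: that $P(\theta)-Q(\theta)$ commute with multiplication
by $x$.

\end{document}
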